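\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\fsf}{\mathsf{f}}
\newcommand{\Tmin}{\overline{T}_{\min}}
\newcommand{\fub}{f_{\rm ub}}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Throughput-Outage Tradeoff of Wireless One-Hop Caching Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a grid of $n$ wireless devices, each of which stores $M$ files out of $m$ and downloads a
Zipf-distributed request from a neighbor in one hop. Ji, Caire and Molisch bounded the throughput-outage
tradeoff of this network from both sides, and concluded that at a fixed outage probability the per-user
throughput is of order $M/m$ when $m=o(n)$. We give a short and elementary proof of both bounds, including
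their leading constants. Once the caches are fixed, the users find their files independently. Applied to a
single block of mutually interfering receivers, this gives the outer bound. Applied to a single cluster, with an
explicit caching distribution, it gives the inner bound. Each bound is one formula, and the regimes of the
original statements follow by substitution. The proof also improves the achievable constants at high outage,
and identifies some boundary cases in which the original statements need a correction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Viewers of on-demand video ask for the same popular files, but at different times, so that a base station can
rarely serve two of them with one transmission. Device-to-device (D2D) caching makes use of this overlap in
another way. Files are stored on the devices in advance and are delivered over short links, many of which can be
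active at once. A longer range gives each user access to more caches, and leaves room for fewer links.

Ji, Caire and Molisch \cite{JCM} quantified this tradeoff between outage and throughput. Their main result
consists of an outer bound for all one-hop schemes \cite[Th.~1]{JCM} and an inner bound of the same order,
achieved by independent random caching and clustering \cite[Th.~5]{JCM}. Both have explicit leading constants.
The outer bound is proved in three regimes, using a packing of the whole network, a covering lemma and a
perturbation analysis. The inner bound is proved in four regimes. It starts from the exact optimal caching
distribution, estimates the size of its support, and computes two moments of the number of potential links,
distinguishing Zipf exponents below, at and above $1/2$.

{\bf Our contributions:} We derive both bounds from the product formula (\ref{eq:product}) for the probability
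that some user in a given set finds its file. Three observations keep the proof short.
\begin{enumerate}
\item The throughput is a minimum over the users. For the converse it is therefore enough to look at one block
of users, small enough that only one of them can receive at a time.
\item The optimal caching distribution is not needed. For an explicit logarithmic distribution, the bound on the
probability of missing a file cancels its Zipf weight, and the resulting sum has equal terms.
\item The events that different files are present in a cluster are negatively correlated. This bounds the
probability that a cluster is idle in terms of the hit probability, for every caching distribution and every
cluster size.
\end{enumerate}
No external result is used beyond elementary calculus and probability. We recover the constants of
\cite[Th.~1]{JCM} and \cite[Th.~5]{JCM}, and improve the latter in its two high-outage regimes. The printed
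statements have to be qualified in two respects. One parameter of the outer bound must be tied to the outage
probability, and both bounds need care when a single neighborhood is comparable to the whole network. We state
these qualifications after Corollaries \ref{cor:outer} and \ref{cor:inner}, and show that the unqualified
statements fail.

{\bf Related literature:} The protocol model, and the triangle inequality that separates simultaneous receivers,
are due to Gupta and Kumar \cite{GK}. Golrezaei, Dimakis and Molisch \cite{GDM} found scaling
laws\footnote{The symbols $O,o,\Omega,\omega,\Theta$ have their usual meaning, $x\sim y$ means $x/y\to1$, and
logarithms are natural.} for the number of active links without an outage constraint. Product expressions for
the probability that a cluster is active appear in \cite{GMMD}. From \cite{JCM} we take the clustering scheme,
and the bound on the hit probability by the mass of the most popular files. A converse that counts the
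transmissions serving one neighborhood was used for coded D2D caching in \cite{JCMcoded}.

The closest work is that of Lee, Ji, Molisch and Sastry \cite{LJMS}, who simplified the achievability proof of
\cite{JCM} and extended it to Mandelbrot-Zipf requests. They still derive the optimal caching distribution and its
support, estimate the hit probability in two separate cases, and treat three regimes. They do not give an outer
bound. If $\mu$ is the mean number of potential links in a cluster, their Theorem~2, specialized to Zipf requests,
has the factor $1-e^{-\mu/2}$ where \cite{JCM} has $\mu/(1+\mu)$. This is weaker for $\mu\le1$, which includes the
operating point of the last regime of \cite[Th.~5]{JCM}. We obtain $1-e^{-\mu}$, which exceeds both. One-hop
scaling laws for randomly placed nodes are given in \cite{Jeon} and, under a physical model, in \cite{LMJ}. These
concern orders of growth rather than the constants considered here. Finally, the logarithmic shape of our caching
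distribution is not new. It is the optimal allocation when the miss probability is exponential, as in Koopman's
search problem \cite{Koopman} and in caching with Poisson-distributed nodes \cite{BG,LJM}. We use it only as a
trial distribution.

Section \ref{sec:model} describes the model. Sections \ref{sec:outer} and \ref{sec:inner} state the two bounds and
deduce from them the statements of \cite{JCM}. Section \ref{sec:concl} concludes. The theorems are proved in
Appendices \ref{app:outer}--\ref{app:lemma}, and Appendix \ref{app:boundary} deals with the boundary cases.

\section{Network Model and Problem Formulation}
\label{sec:model}

The model is that of \cite{JCM}, with distances measured in grid steps. There are $n$ users, placed at the points
of $\{1,\ldots,\sqrt n\}^2$, and $m$ files. The parameters $\gamma\in(0,1)$, $\Delta>0$, $C>0$ and the integer
$M\ge1$ are fixed, and limits are taken as $m\to\infty$.

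\begin{defn}{\bf (Caches and requests)}
A cache placement $\Gsf$ gives each user at most $M$ files. It may be random, with any distribution. The requests
$\fsf=(\fsf_u)$ are independent of one another and of $\Gsf$, with the Zipf law
\[
P_r(f)=\frac{f^{-\gamma}}{H(m)},\quad f=1,\ldots,m,\qquad\text{where } H(x)=\sum_{1\le i\le x} i^{-\gamma}.
\]
\hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Transmission policy)}
A scheme fixes a range $R$, which may depend on $n$ and $m$. A link $(u,v)$ has a receiver $u$ and a transmitter
$v\ne u$ that stores $\fsf_u$ and satisfies $d(u,v)\le R$. Distinct links $(u,v)$ and $(u',v')$ are compatible if
$d(u,v')$ and $d(u',v)$ are both at least $(1+\Delta)R$. In particular, a transmission serves only one user. Given
$(\fsf,\Gsf)$, a transmission policy activates a random set of pairwise compatible links. The rate $T_u$ equals
$C$ if $u$ is the receiver of an active link, and $0$ otherwise.
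\hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Throughput-outage tradeoff)}
The throughput and the outage probability of a scheme are
\[
\Tmin=\min_u\EE[T_u],\qquad p_o=\frac1n\sum_u\PP\big(\EE[T_u\mid\fsf,\Gsf]=0\big).
\]
A pair $(T,p)$ is achievable if some scheme has $\Tmin\ge T$ and $p_o\le p$. We write $T^*(p)$ for the supremum of
the $T$ such that $(T,p)$ is in the closure of the set of achievable pairs.
\hfill$\lozenge$
\end{defn}

Suppose that each user $u$ searches the caches of a fixed set of other users. We say that $u$ has a {\em hit} if
$\fsf_u$ is stored there, and we put $h_u=\PP(u\text{ has a hit}\mid\Gsf)$. Thus $h_u$ is the $P_r$-mass of the set
of files that $u$ can see. Given $\Gsf$, a hit of $u$ depends only on $\fsf_u$. Hence, for every set $S$ of users,
\begin{equation}\label{eq:product}
\PP(\text{some user in $S$ has a hit}\mid\Gsf)=1-\prod_{u\in S}(1-h_u).
\end{equation}
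Comparison with an integral gives
\begin{equation}\label{eq:H}
H(x)\le\frac{x^{1-\gamma}}{1-\gamma},\qquad H(x)\sim\frac{x^{1-\gamma}}{1-\gamma}\quad(x\to\infty).
\end{equation}
We put $\alpha=\frac{1-\gamma}{2-\gamma}$, so that $(m^\alpha/m)^{1-\gamma}=m^{-\alpha}$.

\section{Outer Bounds}
\label{sec:outer}

As in \cite{JCM}, for $\rho>0$ let
\[
\zeta(\rho)=\Big(1+\frac{3\Delta}{2}\Big)^2M^{1-\gamma}\rho^{2-\gamma},\qquad
\fub(\rho)=\frac{16C}{\Delta^2\rho}\big(1-e^{-\zeta(\rho)}\big),
\]
and let $\rho^*$ be the positive solution of $\zeta(\rho)=\log(1+(2-\gamma)\zeta(\rho))$. For $p\in[0,1]$, define
$\rho_p$ by
\begin{equation}\label{eq:rhop}
1-p=(M\rho_p)^{1-\gamma}m^{-\alpha},\qquad\text{that is,}\qquad
\rho_p\,m^\alpha=\frac mM(1-p)^{\frac1{1-\gamma}}.
\end{equation}
Appendix \ref{app:outer} proves the following bound.

\begin{theorem}\label{thm:outer}
Uniformly in $n$ and $p$,
\begin{equation}\label{eq:outer}
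T^*(p)\le\max\Big\{\frac Cn,\ (1+o(1))\,\fub\big(\max\{\rho_p,\rho^*\}\big)\,m^{-\alpha}\Big\}.
\end{equation}
If $\Delta\le4$, the term $C/n$ can be omitted. Moreover, in every scheme both $1-p_o$ and $\Tmin/C$ are at most
$(1+o(1))(Mn/m)^{1-\gamma}$.
\hfill$\square$
\end{theorem}

The three regimes of \cite[Th.~1]{JCM} are special cases.

\begin{corollary}\label{cor:outer}
If $m^\alpha=o(n)$, then $T^*(p)\le(1+o(1))\,T^{\rm ub}(p)$, where
\[
T^{\rm ub}(p)=\begin{cases}
\dfrac{16CM}{\Delta^2m(1-p)^{1/(1-\gamma)}}, & p=1-(Mg_R/m)^{1-\gamma},\\[3mm]
\min\Big\{\dfrac{16CM}{\Delta^2m(1-p)^{1/(1-\gamma)}},\ \fub(\rho')m^{-\alpha}\Big\},
 & p=1-(M\rho')^{1-\gamma}m^{-\alpha},\\[3mm]
\fub(\rho^*)m^{-\alpha}, & p\ge1-(M\rho^*)^{1-\gamma}m^{-\alpha}.
\end{cases}
\]
Here $\rho'\ge\rho^*$ is a constant, $g_R=\omega(m^\alpha)$, and $g_R\le\min\{m/M,\,n,\,16n/\Delta^2\}$.
\hfill$\square$
\end{corollary}

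Indeed, the three lines correspond to $\rho_p=g_R/m^\alpha\to\infty$, to $\rho_p=\rho'$ and to $\rho_p\le\rho^*$.
In the first two, use $\fub(\rho_p)\le16C/(\Delta^2\rho_p)$ and (\ref{eq:rhop}). The term $C/n$ is at most
$16C/(\Delta^2g_R)$ in the first line, and is $o(m^{-\alpha})$ in the other two.

Corollary \ref{cor:outer} differs from the printed statement in two places. First, the condition
$g_R\le16n/\Delta^2$ is absent from \cite{JCM}. It is automatic if $\Delta\le4$ or $g_R=o(n)$, but it cannot be
dropped. Take $M=1$, $n=2m$ and $\Delta=6$, store every file twice, let $R$ cover the grid, and serve one uniformly
chosen user. Then $p_o=0$ and $\Tmin=C/(2m)$, whereas the first line with $g_R=m$ would give $4C/(9m)$. Second,
\cite{JCM} prints the middle line for an interval of values of $p$, and derives it at the left endpoint, which is
the value used above. It cannot hold on the whole interval for every $\rho'$. Otherwise, since $\fub(\rho')\to0$ as
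$\rho'\to\infty$, we would have $T^*(p)=o(m^{-\alpha})$ in this regime, contrary to Corollary \ref{cor:inner} below.

Theorem \ref{thm:outer} does not assume $m^\alpha=o(n)$, so it also applies to large libraries. Its last sentence is
\cite[Th.~3]{JCM}. For $\Delta\le4$, inequality (\ref{eq:outer}) gives \cite[Th.~2]{JCM}, with $\rho'$ tied to $p$
in the same way.

\section{Achievable Throughput-Outage Tradeoff}
\label{sec:inner}

We use the scheme of \cite{JCM}, with the rounding made explicit.

{\bf Clustering:} Given a nominal cluster size $g\in[1,n]$, let $j=\lfloor\sqrt{n/g}\rfloor$ and
$s=\lfloor\sqrt n/j\rfloor$. Cut each side of the grid into $j$ intervals of $s$ or $s+1$ points. The resulting
rectangles are the clusters. If squares of $g$ nodes tile the grid, they are exactly these squares. If
$g\to\infty$ and $g=o(n)$, then $s^2\sim g$. Each user searches the other caches of its own cluster.

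Set $R=\sqrt2\,s$, which bounds the diameter of a cluster, and $K=(\lceil\sqrt2(1+\Delta)\rceil+1)^2$. Color the
clusters with $K$ colors, according to their row and column indices modulo $\sqrt K$. The policy draws a color
uniformly. In each cluster of that color in which some user has a hit, it serves one such user, chosen uniformly.
These links are compatible, because clusters of the same color are more than $(\sqrt K-1)s\ge(1+\Delta)R$ apart. A
user is in outage exactly when it has no hit.

{\bf Random Caching:} Every cache has $M$ slots, and all slots are filled independently from one distribution
$P_c$. The hit probability is described by the increasing concave function
\[
\psi(x)=\begin{cases}\gamma^\gamma x^{1-\gamma},&0\le x\le\gamma,\\
1-(1-\gamma)e^{\gamma-x},&x\ge\gamma,\end{cases}
\]
whose two pieces have the same value $\gamma$ and the same slope $1-\gamma$ at $x=\gamma$. The next two results are
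proved in Appendices \ref{app:cache} and \ref{app:inner}.

\begin{theorem}\label{thm:cache}
Let $N$ be a positive integer and $\ell=\min\{m,\lfloor N/\gamma\rfloor\}$. There is a distribution $P_c$ with
\begin{equation}\label{eq:w}
P_c(f)\ge w_f:=\frac1\ell-\frac\gamma N+\frac\gamma N\log\frac\ell f,\qquad f=1,\ldots,\ell.
\end{equation}
Under any such distribution, a user that searches $N$ or more slots has a hit with probability at least
$(1-o(1))\,\psi(N/m)$, as $N,m\to\infty$.
\hfill$\square$
\end{theorem}

\begin{theorem}\label{thm:inner}
Let $g\to\infty$ with $g=O(m)$, and put $\sigma=\psi(Mg/m)$. Suppose that squares of $g$ nodes tile the grid, or
that $g=o(n)$. Then random caching and clustering achieve
\begin{equation}\label{eq:inner}
1-p_o\ge(1-o(1))\,\sigma,\qquad \Tmin\ge(1-o(1))\,\frac{C}{Kg}\big(1-e^{-g\sigma}\big).
\end{equation}
If $g=o(n)$, the same throughput is achieved with $p_o\le1-\sigma$ for all large $m$. One may use either a
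distribution from Theorem \ref{thm:cache} or the distribution that maximizes the hit probability.
\hfill$\square$
\end{theorem}

The maximizing distribution is the one used in \cite{JCM}. Its form is determined in \cite[Th.~4]{JCM}, which we
neither use nor reprove. The four regimes of \cite[Th.~5]{JCM} are as follows.

\begin{corollary}\label{cor:inner}
Let $m^\alpha=o(n)$, and put
\[
a=\gamma^\gamma M^{1-\gamma},\qquad b=\Big(\frac{1-\gamma}a\Big)^{\frac1{2-\gamma}},\qquad
B(\rho)=\frac{a\rho^{1-\gamma}}{1+a\rho^{2-\gamma}}.
\]
Random caching and clustering achieve the throughput $(1-o(1))\,T(p)$, where
\[
T(p)=\frac CK\times\begin{cases}
\dfrac{M}{\rho_1m}, & p=(1-\gamma)e^{\gamma-\rho_1},\\[3mm]
\dfrac{\gamma^{\gamma/(1-\gamma)}M}{m(1-p)^{1/(1-\gamma)}}, & p=1-a(g_c/m)^{1-\gamma},\\[3mm]
B(\rho_2)\,m^{-\alpha}, & 1-a\rho_2^{1-\gamma}m^{-\alpha}\le p\le1-ab^{1-\gamma}m^{-\alpha},\\[1mm]
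B(b)\,m^{-\alpha}, & 1-ab^{1-\gamma}m^{-\alpha}\le p\le1.
\end{cases}
\]
Here $\rho_1\ge\gamma$ and $\rho_2\ge b$ are constants, $g_c=\omega(m^\alpha)$ and $g_c\le\gamma m/M$. The cluster
size $g$, which is $\rho_1m/M$ in the first line and $g_c$ in the second, is at most $n$. The outage probability
satisfies $1-p_o\ge(1-o(1))(1-p)$, and one can have $p_o\le p$ whenever $\limsup g/n<1$.
\hfill$\square$
\end{corollary}

To see this, take $g=\rho_1m/M$, $g_c$, $\rho_2m^\alpha$ and $bm^\alpha$ in turn. In each line, $1-\sigma$ is the
smallest listed value of $p$. In the first two lines $g\sigma\to\infty$, and $T(p)$ equals $C/(Kg)$. For
$g=\rho m^\alpha$ we have $g\sigma=a\rho^{2-\gamma}$, so (\ref{eq:inner}) gives the constant
\[
\frac{1-e^{-a\rho^{2-\gamma}}}{\rho}>B(\rho),
\]
because $1-e^{-\mu}>\mu/(1+\mu)$ for $\mu>0$. The last two lines therefore hold with strictly larger constants.

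This proves the corollary for $g=o(n)$. It also proves it, with the outage taken to leading order, whenever the
network is divided into equal square clusters, as \cite{JCM} assumes. Appendix \ref{app:boundary} settles the
rounding for the remaining $g\le n$, by letting the clusters overlap. It also shows that at $g=n$ random caching
can meet the outage value of the first line only to leading order.

Combining the two bounds, for fixed $p\in(0,1)$ and $m=o(n)$ we obtain
\[
\frac{1-o(1)}{K\,\psi^{-1}(1-p)}\ \le\ \frac{m}{CM}\,T^*(p)\ \le\ \frac{16+o(1)}{\Delta^2(1-p)^{1/(1-\gamma)}}.
\]
This is the law $T^*(p)=\Theta(M/m)$ of \cite{JCM}, with leading constants that depend on neither $n$ nor $M$.

\section{Conclusions}
\label{sec:concl}

Both sides of the tradeoff come from the same situation. A group of $k$ users shares one link, and each of them
finds its file with probability $h$, so that each obtains a share of about $(1-e^{-kh})/k$ of that link. In the
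converse the group is imposed by interference, and in the scheme it is a cluster. For Zipf requests and $k=O(m)$,
the probability $h$ is of order $(k/m)^{1-\gamma}$. The regimes of \cite{JCM} record whether $kh$ stays bounded,
which happens for $k=O(m^\alpha)$, and whether the caches draw on the whole library. They do not need separate
proofs.

\appendices

\section{Proof of Theorem \ref{thm:outer}}
\label{app:outer}

We bound the hit probability in terms of the range, apply (\ref{eq:product}) to one block of users, and then
eliminate the range. Fix a scheme with $p_o\le p$. We may assume $R\ge1$, since otherwise there are no links. The
$o(1)$ terms below depend only on $m$ and the fixed parameters.

{\em 1) One user.} A user has at most $(2\lfloor R\rfloor+1)^2-1\le8R^2$ other nodes in range, and we let it search
all of them. With $g=\min\{n,8R^2\}$, it sees at most $Mg$ files. Their mass is at most that of the $Mg$ most
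popular files. By (\ref{eq:H}), for every placement,
\begin{equation}\label{eq:q}
h_u\le q:=\min\Big\{1,\frac{H(Mg)}{H(m)}\Big\}\le(1+o(1))\Big(\frac{Mg}m\Big)^{1-\gamma}.
\end{equation}
A user without a hit cannot be served, so $1-p_o\le q$ and $\Tmin\le Cq$. Since $g\le n$, this proves the last
sentence of the theorem.

{\em 2) One block.} Let $S$ be a square block with $\min\{\sqrt n,\lceil\Delta R/\sqrt2\rceil\}$ nodes on a side.
Its diameter is less than $\Delta R$, and its size satisfies $k=|S|\ge\min\{n,\Delta^2g/16\}$. Compatible links
$(u,v)$ and $(u',v')$ have
\[
d(u,u')\ge d(u,v')-d(u',v')\ge\Delta R .
\]
Thus at most one user of $S$ is served at a time, and none is served unless $S$ contains a hit. By
(\ref{eq:product}),
\begin{equation}\label{eq:block}
\Tmin\le\frac1k\sum_{u\in S}\EE[T_u]\le C\,\frac{\phi(k)}k,\qquad\text{where }\phi(x)=1-(1-q)^x.
\end{equation}

{\em 3) Change of variables.} If $k<\Delta^2g/16$, then $k=n$ and $\Delta>4$, and (\ref{eq:block}) gives
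$\Tmin\le C/n$. Assume from now on that $k\ge\Delta^2g/16$, and write $q=(M\rho)^{1-\gamma}m^{-\alpha}$. Since
$q\ge1-p$, we have $\rho\ge\rho_p$. By (\ref{eq:q}), $\rho m^\alpha\le(1+o(1))g$, so
$k_0:=\Delta^2\rho m^\alpha/16\le(1+o(1))k$. For $x>0$, the function $\phi(x)$ is nondecreasing and $\phi(x)/x$ is
nonincreasing. Hence
\[
\frac{\phi(k)}k\le\max\Big\{1,\frac{k_0}k\Big\}\frac{\phi(k_0)}{k_0}\le(1+o(1))\frac{\phi(k_0)}{k_0}.
\]
If $q\le1/2$, then $1-q\ge e^{-2q}$ and $2qk_0=\frac{\Delta^2}8M^{1-\gamma}\rho^{2-\gamma}\le\zeta(\rho)$, so
$\phi(k_0)\le1-e^{-\zeta(\rho)}$. If $q>1/2$, then $(M\rho)^{1-\gamma}>m^\alpha/2$, so $1-e^{-\zeta(\rho)}=1-o(1)$,
while $\phi(k_0)\le1$. In both cases,
\[
\Tmin\le(1+o(1))\,\fub(\rho)\,m^{-\alpha}.
\]

The derivative $\fub'(\rho)$ has the sign of $1+(2-\gamma)\zeta-e^\zeta$ at $\zeta=\zeta(\rho)$. This expression is
strictly concave in $\zeta$, vanishes at $0$ with positive slope, and tends to $-\infty$. Therefore $\rho^*$ exists
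and is unique, and $\fub$ increases up to $\rho^*$ and decreases afterwards. As $\rho\ge\rho_p$, we get
$\fub(\rho)\le\fub(\max\{\rho_p,\rho^*\})$. The resulting bound is continuous in $p$, so it extends to the closure
of the set of achievable pairs.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:cache}}
\label{app:cache}

The weights in (\ref{eq:w}) are nonnegative because $\ell\le N/\gamma$. Since $\ell^\ell/\ell!\le e^\ell$,
\[
\sum_{f=1}^\ell w_f=1+\frac\gamma N\Big(\log\frac{\ell^\ell}{\ell!}-\ell\Big)\le1 ,
\]
so $P_c$ exists. A file $f\le\ell$ is absent from $N$ given slots with probability at most
$e^{-Nw_f}=(f/\ell)^\gamma e^{\gamma-N/\ell}$. The factor $f^\gamma$ cancels the Zipf weight, and by (\ref{eq:H}) the
hit probability is at least
\[
\sum_{f=1}^\ell P_r(f)\big(1-e^{-Nw_f}\big)
=\frac{H(\ell)-\ell^{1-\gamma}e^{\gamma-N/\ell}}{H(m)}
\sim\Big(\frac\ell m\Big)^{1-\gamma}\Big(1-(1-\gamma)e^{\gamma-N/\ell}\Big).
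\]
The equivalence holds because the last factor lies in $[\gamma,1]$. If $N\ge\gamma m$, then $\ell=m$ and the right
side equals $\psi(N/m)$. Otherwise $\ell\sim N/\gamma$, and the right side is asymptotic to
$\gamma\,(N/(\gamma m))^{1-\gamma}=\psi(N/m)$.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:inner}}
\label{app:inner}

Theorem \ref{thm:cache} controls the outage. The following lemma, proved in Appendix \ref{app:lemma}, controls the
throughput. At the end we enlarge the clusters slightly in order to meet the outage constraint exactly.

\begin{lemma}\label{lem:good}
Consider random caching with any distribution $P_c$. Let $S$ be a set of $k$ users that each search the same number
of slots, and let $h>0$ be their common hit probability. Then
\[
\PP(\text{some user in $S$ has a hit})\ge\Big(1-\sqrt{P_r(1)/h}\Big)\big(1-e^{-kh}\big).
\]
\hfill$\square$
\end{lemma}

We shall use the fact that a nondecreasing concave function $F$ with $F(0)=0$, such as $\psi(x)$ or $1-e^{-x}$,
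satisfies
\begin{equation}\label{eq:concave}
F(\theta x)\ge\min\{1,\theta\}\,F(x),\qquad\theta,x\ge0 .
\end{equation}

Take $P_c$ from Theorem \ref{thm:cache} with $N=M(s^2-1)\sim Mg$, or take the distribution that maximizes the hit
probability for $N$ slots. A cluster $S$ has $k\sim g$ users, each of which searches $M(k-1)\ge N$ slots. With either
distribution, Theorem \ref{thm:cache} and (\ref{eq:concave}) show that their hit probability satisfies
$h\ge(1-o(1))\sigma$. This is the first inequality of (\ref{eq:inner}).

Since $g=O(m)$, we have $\sigma=\Theta((g/m)^{1-\gamma})$, while $P_r(1)=\Theta(m^{\gamma-1})$. Thus
$P_r(1)/h=O(g^{\gamma-1})\to0$. The users of $S$ play symmetric roles, and the color of $S$ is drawn with
probability $1/K$. By Lemma \ref{lem:good} and (\ref{eq:concave}), every $u\in S$ has
\[
\EE[T_u]=\frac C{Kk}\,\PP(\text{some user in $S$ has a hit})\ge(1-o(1))\frac C{Kg}\big(1-e^{-g\sigma}\big).
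\]
This is the second inequality.

Now let $g=o(n)$. Fix $\varepsilon>0$ and apply (\ref{eq:inner}) with $(1+\varepsilon)g$ in place of $g$. The ratio
$\psi((1+\varepsilon)x)/\psi(x)$ is continuous, exceeds $1$, and is constant near $x=0$. It is therefore bounded away
from $1$ for $x=Mg/m=O(1)$, and so $1-p_o\ge\sigma$ for all large $m$. The throughput bound decreases by a factor of
at most $1+\varepsilon$. Letting $\varepsilon$ tend to $0$ slowly enough with $m$ completes the proof.
\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:good}}
\label{app:lemma}

Fix $u\in S$, let $N$ be the number of slots that it searches, and let $X_f$ be the indicator that file $f$ occupies
one of them. Then $h_u=\sum_fP_r(f)X_f$ and $\EE[h_u]=h$. For $f\ne f'$, with $x=P_c(f)$ and $y=P_c(f')$,
\[
{\rm Cov}(X_f,X_{f'})=(1-x-y)^N-(1-x)^N(1-y)^N\le0 .
\]
Hence ${\rm Var}(h_u)\le\sum_fP_r(f)^2\,\EE[X_f]\le P_r(1)\,h$. By the triangle and Cauchy-Schwarz inequalities, the
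variable $Y=\frac1{kh}\sum_{u\in S}h_u$ satisfies $\EE|Y-1|\le\sqrt{P_r(1)/h}$. By (\ref{eq:product}) and
(\ref{eq:concave}),
\[
\PP(\text{some user in $S$ has a hit}\mid\Gsf)\ge1-e^{-khY}\ge\big(1-|Y-1|\big)\big(1-e^{-kh}\big).
\]
Taking expectations proves the lemma.
\hfill$\blacksquare$

\section{Clusters Comparable to the Whole Network}
\label{app:boundary}

This appendix concerns integer effects, which \cite{JCM} sets aside. They matter only if $g$ is not $o(n)$.

{\em Cluster sizes that do not tile the grid.} Let $g\le n$, $g=O(m)$ and $g=\omega(m^\alpha)$, as in the first two
lines of Corollary \ref{cor:inner}. Then $g\sigma\to\infty$. Put $s=\lceil\sqrt g\rceil$ and $R=\sqrt2\,s$. Cut the
grid as in Section \ref{sec:inner}, but with nominal size $\sqrt{g/\sigma}$. This gives cells with sides $t$ or
$t+1$, where $t=o(s)$ and $t^2\sigma\to\infty$. Assign to each cell an $s\times s$ cluster of the grid that contains
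it, and let the users of the cell search that cluster. Schedule the cells as before, with color period
$\kappa=\lceil\sqrt K\,s/t\rceil+1$ in each direction.

Cells of one color are more than $\sqrt K\,s$ apart in some coordinate, and a transmitter is within $s$ of its
receiver in each coordinate. The links are therefore compatible. Theorem \ref{thm:cache} with $N=M(s^2-1)$ gives the
hit probability $(1-o(1))\sigma$ or more. By Lemma \ref{lem:good}, a cell contains a hit with probability $1-o(1)$.
Every user thus has throughput $(1-o(1))\,C/(\kappa t)^2\sim C/(Kg)$, and (\ref{eq:inner}) holds. If
$\limsup g/n<1$, there is room to replace $g$ by $(1+\varepsilon)g$, and the last paragraph of Appendix
\ref{app:inner} gives $p_o\le1-\sigma$.

{\em The exact outage value can fail at $g=n$.} Let $n=\rho_1m/M$, $N=M(n-1)$ and $\eta=\gamma/(N-1)$. For any $P_c$
and any transmission policy, H\"older's inequality applied to $m-1=\sum_f(1-P_c(f))$ gives
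\[
p_o\ge\sum_fP_r(f)(1-P_c(f))^N\ge\frac{(m-1)^N}{H(m)\big(\sum_ff^\eta\big)^{N-1}}
=\frac{m^{1-\gamma}}{H(m)}\,e^{\gamma-\rho_1}\Big(1+O\Big(\frac{\log^2m}m\Big)\Big).
\]
The last step uses $\frac1m\sum_f(f/m)^\eta=1-\eta+O(m^{-2}\log^2m)$, which follows by expanding the exponential and
applying Stirling's formula. Since $H(m)\le1+\int_1^mx^{-\gamma}dx$, we have
$m^{1-\gamma}/H(m)\ge(1-\gamma)(1+\gamma m^{\gamma-1})$. Hence $p_o>(1-\gamma)e^{\gamma-\rho_1}$ for all large $m$.

\end{document}
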